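\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Xhat}{\widehat X}
\renewcommand{\L}{\mathscr L}
\newcommand{\M}{\mathcal M}
\newcommand{\IC}[1]{\mathcal I_{#1}\mathcal C(E)}
\newcommand{\Ltwo}{\varOmega_{(2)}(E)}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\sa}{\mathfrak a}
\newcommand{\levi}{\mathfrak l}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\mS}{SS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
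\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SO}{SO}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[$L^2$-cohomology and intersection cohomology]
{$L^2$-cohomology and the intersection cohomology of the reductive
Borel-Serre compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an arithmetic quotient of the symmetric space of a reductive
$\QQ$-group $G$, and let $\Xhat$ be its reductive Borel-Serre
compactification.  Suppose that $X$ is equal-rank, or more generally that
$G$ satisfies the finiteness condition of Borel and Casselman.  We prove that
the $L^2$-cohomology of $X$ is naturally isomorphic to the middle perversity
intersection cohomology of $\Xhat$, provided the $\QQ$-root system has no
component of type $E_7$ or $E_8$.  This covers all classical groups; the
types $D$ and $F$ are new.  For $E_7$ and $E_8$ we obtain the isomorphism
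outside a band around the middle degree.  The main step proves Saper's
conjecture on the micro-support of intersection cohomology in types $D$ and
$F$ over number fields with a real place.  We also show that this conjecture
is false in general.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A basic problem about an arithmetic locally symmetric space $X$ is to
describe its $L^2$-cohomology $H_{(2)}(X;\EE)$ topologically.  For Hermitian
$X$, Zucker \cite{Z} conjectured that it is the middle perversity
intersection cohomology of the Baily-Borel-Satake compactification, and this
was proved by Looijenga \cite{Lo} and by Saper and Stern \cite{SS}.  Borel
extended the conjecture to Satake compactifications $X^*$ all of whose real
boundary components are equal-rank.  Saper \cite{S2} gave a proof of this
extension by realizing $L^2$-cohomology as an $\L$-module and computing its
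micro-support.  Many equal-rank spaces have no such compactification,
however; the example given in \cite{S2} is that of $\SO(4,4)$.

The reductive Borel-Serre compactification $\Xhat$ always exists, and
$I_pH(\Xhat;\EE)\cong I_pH(X^*;\EE)$ in the setting of Borel's conjecture, by
Saper's solution \cite{S1} of the conjecture of Rapoport and
Goresky-MacPherson.  One is thus led to ask whether
\begin{equation}\label{eqMain}
H_{(2)}(X;\EE)\cong I_pH(\Xhat;\EE)
\end{equation}
for every equal-rank $X$.  More generally one may ask this under the
condition of Borel and Casselman \cite{BC} which makes the left side finite
dimensional.  Nair \cite{N} identified the left side with the weighted
cohomology of Goresky, Harder, and MacPherson \cite{GHM}.  Recently Saper
\cite{S3} identified weighted cohomology with $I_pH(\Xhat;\EE)$, for
conjugate self-contragredient coefficients, when the $\QQ$-root system has no
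component of type $D$, $E$, or $F$.  As far as we know, the combination of
these two theorems is the best earlier result on \eqref{eqMain}.  The
restriction comes from the calculation of the micro-support of intersection
cohomology in \cite[\S17]{S1}.  It is conjectured in the introduction of
\cite{S1} that this calculation holds for all root systems, and the
expectation is repeated in \cite{S3}.

In this paper we prove \eqref{eqMain} under the Borel-Casselman condition for
every group whose $\QQ$-root system has no component $E_7$ or $E_8$
(Theorem~\ref{thmMain}).  The new cases include the split groups $\SO(2q,2q)$
and $F_4$, and the quaternionic forms of $E_6$, $E_7$, and $E_8$ of
$\QQ$-rank $4$.  We deduce this from the micro-support conjecture, which we
prove in types $D$ and $F$ when the field of definition has a real place
(Theorem~\ref{thmMicroSupport}).  The comparison with weighted cohomology
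extends to the same groups (Theorem~\ref{thmWeighted}).  On the other hand we
disprove the conjecture in general: it fails for split $E_8$ over any totally
imaginary quartic field (Theorem~\ref{thmCounterexample}).

We do not settle \eqref{eqMain} for split $E_7$ and $E_8$.  There we prove it
only outside an explicit band of degrees.  The counterexample concerns
micro-support, not global cohomology, and its group does not satisfy the
Borel-Casselman condition.

Here is the idea of the proof.  The local groups that define the
micro-support can be bounded in degree from above by means of stalks and from
below by means of costalks.  The axioms of intersection cohomology separate
these bounds by $3/2$.  Each simple root used in the comparison reduces the
gap by $1/2$, while each real root restores $1/2$.  In types $A$, $B$, and
$C$ two simple roots suffice.  In types $D$ and $F$ more may be needed, and
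we show that real roots make up the loss.

After fixing notation in \S\ref{sectNotation}, we recall in
\S\ref{sectLModules} the two theorems of Saper on which we rely.  The
comparison theorems are stated in \S\ref{sectIC}.  Real roots are studied in
\S\ref{sectReal}, the degree argument is given in \S\ref{sectCriterion}, and
it is applied to each root system in \S\ref{sectMicroSupport}.  In
\S\ref{sectTruncation} we show that weight truncation does not enlarge
micro-support, which yields the comparison maps of \S\ref{sectProof}.  The
counterexample occupies \S\ref{sectCounterexample}.

\section{Notation}\label{sectNotation}

\subsection{Algebraic Groups}
We follow \cite{S2}.  Thus $G$ is a connected reductive $\QQ$-group and
$X=\Gamma\backslash D$.  The strata of $\Xhat$ are indexed by
$\Gamma$-conjugacy classes of parabolic $\QQ$-subgroups $P$.  The stratum
$X_P$ is a quotient of the symmetric space $D_P$ of the Levi quotient $L_P$,
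and
\[
\codim X_P=\dim\n_P+\#\Delta_P .
\]
Here $\n_P$ is the nilradical, $\sa_P$ is the $\QQ$-split component, and
$\Delta_P$ is the set of simple roots of $\sa_P$ in $\n_P$.  We identify
$\Delta_P$ with the set of simple $\QQ$-roots that are not roots of $L_P$.
Half the sum of the roots in $\n_P$ is $\rho_P$.  For $P\le Q$ put
$\n_P^Q=\n_P/\n_Q$.

When $P$ is fixed we write $S=\Delta_P$.  A subset $I\subseteq S$ determines
$P_I\ge P$, with $P_\emptyset=P$ and $P_S=G$, and we put $\n^I=\n_P^{P_I}$.
The \emph{support} of a root in $\n_P$ is the set of elements of $S$ that
occur in its restriction to $\sa_P$.  The roots of $\n^I$ are those with
support in $I$.

All weights are restricted to the derived algebra of $\mathfrak g$ and paired
by the Killing form $(\ ,\ )$.  A linear form on $\sa_P^G$ is extended by
zero on the orthogonal complement.

\subsection{Regular Representations}
An irreducible regular $L_P$-module $V$ is \emph{conjugate
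self-contragredient} if $V^*\cong\overline V$ as representations of
${}^0L_P(\RR)$.  Let $\xi_V$ be the character by which $\sa_P$ acts on $V$,
and set
\[
\nu=\nu_V=(\xi_V+\rho_P)|_{\sa_P^G}.
\]
Decompose $S=S_+\sqcup S_0\sqcup S_-$ according to the sign of $(\nu,\al)$.

\subsection{Two Hypotheses}
A Cartan subalgebra is \emph{fundamental} if it is maximally compact.  The
condition of Borel and Casselman is the following.
\begin{itemize}
\item[(BC)] No proper parabolic $\QQ$-subgroup has a Lie algebra containing a
fundamental Cartan subalgebra of $\mathfrak g$.
\end{itemize}
It holds when $D$ is equal-rank.

Each irreducible component of the $\QQ$-root system belongs to a factor of
$G$ isogenous to $\Res_{k/\QQ}H$, with $H$ absolutely almost simple over a
number field $k$.  Our second hypothesis concerns these fields.
\begin{itemize}
\item[(R)] There is no component of type $E_6$, $E_7$, or $E_8$, and for each
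component of type $D_l$ ($l\ge4$) or $F_4$ the field $k$ has a real place.
\end{itemize}
We use two facts from the tables of Tits \cite{T}.  If the $k$-root system of
$H$ has type $D_l$ ($l\ge 4$) or $E_l$, then $H$ is $k$-split.  If it has
type $F_4$, then the long roots have multiplicity one.

\section{$\L$-modules and Micro-support}\label{sectLModules}

\subsection{Local Complexes}
An $\L$-module $\M$ on $\Xhat$ consists of graded $L_P$-modules $E_P$ and
maps $f_{PQ}\colon H(\n_P^Q;E_Q)\to E_P[1]$ for $P\le Q$, which make
$i_P^*\M=\bigoplus_{Q\ge P}H(\n_P^Q;E_Q)$ into a complex.  The term $E_P$ is
a subcomplex, denoted $i_P^!\M$.  Our $\L$-modules are bounded and are
allowed to be locally regular \cite[\S\S6, 8]{S2}.  The cohomology
$H(\Xhat;\M)$ is that of an associated complex of sheaves.  A morphism of
$\L$-modules has a mapping cone, formed term by term, which gives long exact
sequences in local and in global cohomology.

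Fix $P$ and an irreducible $L_P$-module $V$.  For
$A\subseteq B\subseteq S$ consider the subquotient complex
\[
C[A,B]=C_\M[A,B]=\bigoplus_{A\subseteq I\subseteq B}
\Hom_{L_P}\bigl(V,H(\n^I;E_{P_I})\bigr)
\]
of $\Hom_{L_P}(V,i_P^*\M)$.  In particular
\begin{equation}\label{eqStalks}
\begin{aligned}
C[I,S]&=\Hom_{L_P}\bigl(V,H(\n^I;i_{P_I}^*\M)\bigr),\\
C[I,I]&=\Hom_{L_P}\bigl(V,H(\n^I;i_{P_I}^!\M)\bigr).
\end{aligned}
\end{equation}
For $\al\in B\setminus A$ there is a short exact sequence
\begin{equation}\label{eqShort}
0\to C[A,B\setminus\{\al\}]\to C[A,B]\to C[A\cup\{\al\},B]\to0 .
\end{equation}
The complex $C[A,B]$ has a filtration whose graded pieces are the $C[I,I]$
with $A\subseteq I\subseteq B$.  It also has the Mayer-Vietoris resolution
(compare \cite[Lemma~3.7]{S1})
\begin{equation}\label{eqMV}
0\to C[A,B]\to C[A,S]\to
\bigoplus_{\substack{J\subseteq S\setminus B\\ \#J=1}}C[A\cup J,S]\to
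\bigoplus_{\substack{J\subseteq S\setminus B\\ \#J=2}}C[A\cup J,S]\to\cdots .
\end{equation}
This is exact because its part indexed by a given $I\not\subseteq B$ is the
augmented cochain complex of the simplex $I\setminus B$.

\subsection{Micro-support}
The \emph{types} of $\M$ at $V$ are the groups $H(C[\emptyset,B])$ with
$S_-\subseteq B\subseteq S_-\cup S_0$.  The \emph{micro-support} $\mS(\M)$
consists of the conjugate self-contragredient $V$, for all $P$, that have a
nonzero type.  Such a $V$ is \emph{essential} if the map
$H(C[\emptyset,S_-])\to H(C[\emptyset,S_-\cup S_0])$ is nonzero.  We need the
following weak form of Saper's vanishing theorem.

\begin{thm}[{\cite[Theorem~10.4]{S1}, \cite[\S\S7, 8]{S2}}]
\label{thmVanishing}
Suppose that the interval $[a,b]$ contains $[j,j+\dim D_P]$ whenever an
$L_P$-module $V\in\mS(\M)$ has a type that is nonzero in degree $j$.  Then
$H^i(\Xhat;\M)=0$ for $i\notin[a,b]$.  If $\mS(\M)$ is empty, then
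$H(\Xhat;\M)=0$.
\end{thm}

\begin{thm}[{\cite[\S\S9, 13]{S2}}]\label{thmLtwo}
For an irreducible regular $G$-module $E$ there is an $\L$-module $\Ltwo$
with $E_G=E$ and with cohomology $H_{(2)}(X;\EE)$.  If \textup{(BC)} holds,
then $\mS(\Ltwo)\subseteq\{E\}$.
\end{thm}

\section{The Intersection Cohomology $\L$-module}\label{sectIC}

\subsection{The Comparison Theorems}
From now on $E$ is an irreducible regular $G$-module.  The two middle
perversities are $p(k)=\lfloor k/2-e\rfloor$, where $e=1$ for the lower one
$m$ and $e=1/2$ for the upper one $n$.

\begin{thm}\label{thmMain}
Assume \textup{(BC)} and let $p$ be either middle perversity.
\begin{enumerate}
\item If the $\QQ$-root system of $G$ has no component of type $E_7$ or
$E_8$, there is a natural isomorphism
$H_{(2)}(X;\EE)\cong I_pH(\Xhat;\EE)$.
\item For any $\QQ$-root system, there is such an isomorphism in each degree
$i$ that satisfies $|2i-\dim X|>\dim D_P+\#\Delta_P$ for all $P$ with
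$\#\Delta_P\ge3$.
\end{enumerate}
\end{thm}

For the $\QQ$-split groups $E_7$ and $E_8$, where $\dim X$ is $70$ and $128$,
part (ii) covers all degrees outside $[26,44]$ and $[50,78]$ respectively.

Let $W^{>}H$ and $W^{\ge}H$ denote weighted cohomology for the upper and the
lower middle weight profile.

\begin{thm}\label{thmWeighted}
Assume \textup{(R)} and let $E$ be conjugate self-contragredient.  There are
natural isomorphisms $I_mH(\Xhat;\EE)\cong W^{>}H(\Xhat;\EE)$ and
$I_nH(\Xhat;\EE)\cong W^{\ge}H(\Xhat;\EE)$.
\end{thm}

Both theorems are proved in \S\ref{sectProof}.

\subsection{Local Intersection Cohomology}\label{ssectLocalIC}
The $\L$-module $\IC p$ of \cite[\S5]{S1} realizes Deligne's sheaf \cite{GM}.
It has $E_G=E$, and for $Q\ne G$
\begin{equation}\label{eqAxioms}
\begin{aligned}
H^j(i_Q^*\IC p)&=0&&\text{for }j>p(\codim X_Q),\\
H^j(i_Q^!\IC p)&=0&&\text{for }j<p(\codim X_Q)+2 .
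\end{aligned}
\end{equation}
Through \S\ref{sectMicroSupport}, the complexes $C[A,B]$ are those of
$\IC p$.  For $I\ne S$ the map $H(C[I,I])\to H(C[I,S])$ vanishes by
\eqref{eqStalks} and \eqref{eqAxioms}.  Hence $C[I,I]$ and $C[I,S]$ are
acyclic as soon as the link complex
\[
K_I=C[I,S]/C[I,I]
\]
is acyclic.  By descending induction on $I$, all $C[A,B]$ are therefore
acyclic unless $V$ occurs in $H(\n_P;E)$.  Assume that it does.

Choose a Cartan subalgebra $\h$ of a lift of $\levi_P$ and a positive system
of roots containing those of $\n_P$.  Let $\mu$ be the highest weight of $V$
plus half the sum of the positive roots.  By Kostant's theorem \cite{Ko},
$\mu$ is regular and represents the infinitesimal character of $E$.
Moreover, if $U$ is an irreducible $L_{P_I}$-module, then $V$ occurs in
$H(\n^I;U)$ at most once, and only in the degree
\[
\ell(I)=\#\{\text{roots $\g$ of $\n^I$}\mid(\mu,\g)<0\}.
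\]
Define the half-integers
\begin{align*}
\delta(I)&=\tfrac12\dim\n^I-\ell(I)
=\tfrac12\sum_{\g\text{ in }\n^I}\sgn(\mu,\g),\\
u(I)&=\ell(I)+\tfrac12\codim X_{P_I}-e
=\tfrac12\codim X_P-e-\delta(I)-\tfrac12\#I .
\end{align*}
Since $\lfloor u(I)\rfloor\ge u(I)-\frac12$, conditions \eqref{eqAxioms} give
for $I\ne S$
\begin{equation}\label{eqBounds}
\begin{aligned}
H^j(C[I,S])&=0&&\text{for }j>u(I),\\
H^j(C[I,I])&=0&&\text{for }j<u(I)+\tfrac32 .
\end{aligned}
\end{equation}
The complex $C[S,S]$ is $\CC$ in degree $\ell(S)=u(S)+e$.  So for $I=S$ each
bound in \eqref{eqBounds} holds after it is weakened by $1$.  Note also that
\begin{equation}\label{eqU}
u(I)-\ell(S)=\delta(S)-\delta(I)+\tfrac12\#(S\setminus I)-e .
\end{equation}

\begin{lem}\label{lemLink}
Let $I\neq S$ and $q=\#(S\setminus I)$.
\begin{enumerate}
\item If $C[J,S]$ is acyclic for all $I\subsetneq J\subsetneq S$ and
$u(I)-\ell(S)<q-1$, then $C[I,S]$ is acyclic and $H(C[I,I])$ is $\CC$ in
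degree $\ell(S)+q$.
\item If $C[J,J]$ is acyclic for all $I\subsetneq J\subsetneq S$ and
$u(I)\ge\ell(S)$, then $C[I,I]$ is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqBounds}, $H^j(K_I)$ equals $H^j(C[I,S])$ for $j\le u(I)$ and
equals $H^{j+1}(C[I,I])$ for $j>u(I)$.  In case (i) the resolution
\eqref{eqMV} shows that $H(K_I)$ is $\CC$ in degree $\ell(S)+q-1$.  In case
(ii) the filtration shows that it is $\CC$ in degree $\ell(S)$.
\end{proof}

\section{Real Roots}\label{sectReal}

Let $\theta$ be a Cartan involution, with fixed algebra $\mathfrak k$, and
lift Levi quotients $\theta$-stably.  Take $\h$ to be $\theta$-stable and
fundamental in $\levi_P$, and choose a $\theta$-stable positive system for
$\levi_P$.  Complex conjugation $\g\mapsto\bar\g$ permutes the roots in
$\n_P$ and preserves their restrictions to $\sa_P$.  A root is \emph{real} if
$\bar\g=\g$, that is, if it vanishes on $\mathfrak t=\h\cap\mathfrak k$.  Put
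\[
r(I)=\#\{\text{real roots in }\n^I\}.
\]
A Cartan subalgebra is fundamental if and only if it has no real roots
\cite[Proposition~6.70]{Kn}.  Thus $r(I)=0$ if and only if $\h$ is
fundamental in $\levi_{P_I}$.  Equivalently, the maximal compact subalgebras
of $\levi_P$ and $\levi_{P_I}$ have the same rank.

\begin{lem}\label{lemBC}
Assume \textup{(BC)}.
\begin{enumerate}
\item If $P\le Q<G$, then $\n_Q$ contains a real root.
\item If there is no component of type $E_7$ or $E_8$, then \textup{(R)}
holds.
\end{enumerate}
\end{lem}

\begin{proof}
If $\n_Q$ has no real root, the centralizer of $\mathfrak t$ lies in
$\levi_Q$.  Extend $\mathfrak t$ to a Cartan subalgebra of $\mathfrak k$.
The centralizer of the latter is a fundamental Cartan subalgebra of
$\mathfrak g$ contained in $\levi_Q$, contrary to (BC).  This proves (i).

A complex place contributes no real roots.  So by (i) the field $k$ of every
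isotropic factor has a real place.  Suppose a component has type $E_6$.  Let
$P$ have Levi type $D_4$ in the corresponding split factor and contain the
other factors.  The maximal compact subalgebras of $\mathfrak{so}(4,4)$ and
of the split real form of $E_6$ both have rank $4$.  Hence $\n_P$ has no real
root, contradicting (i).
\end{proof}

The next lemma is a form of the Basic Lemma of \cite{S1}.

\begin{lem}\label{lemSigns}
Let $V$ be a conjugate self-contragredient constituent of $H(\n_P;E)$ and let
$\g$ be a root in $\n_P$.  Then $\sgn(\mu,\g)+\sgn(\mu,\bar\g)$ is either $0$
or $2\sgn(\nu,\g)$.  If $\g$ is real, then $(\nu,\g)=(\mu,\g)\ne0$.
\end{lem}

\begin{proof}
If $V$ has highest weight $\Lambda$, then $\overline V{}^*$ has highest
weight $\theta\Lambda$.  The hypothesis therefore makes $\mu$ invariant under
$\theta$ on $\h\cap{}^0\levi_P$.  Thus $\mu=z+\nu$ with $\bar z=-z$ and
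$\bar\nu=\nu$.  It follows that
\[
(\mu,\g)=(\nu,\g)+(z,\g),\qquad(\mu,\bar\g)=(\nu,\g)-(z,\g).
\]
Both numbers are nonzero since $\mu$ is regular, and the lemma follows.
\end{proof}

In particular, under (BC) every such $V$ with $P\ne G$ has $\nu\ne0$.

\section{A Local Vanishing Criterion}\label{sectCriterion}

Throughout this section $V$ is a conjugate self-contragredient constituent of
$H(\n_P;E)$.  We assume that either (BC) holds or $E$ is conjugate
self-contragredient.

\begin{defn*}
Subsets $T_+\subseteq S_+$ and $T_-\subseteq S_-$, not both empty, form a
\emph{separating pair} if $\pm(\nu,\g)\ge0$ for every root $\g$ in $\n_P$
whose support meets $T_\pm$ but not $T_\mp$.  The pair is \emph{small} if
\begin{equation}\label{eqSmall}
\#A_++\#A_-\le2+r(A_+)+r(A_-)
\qquad\text{for all }A_+\subseteq T_+,\ A_-\subseteq T_- .
\end{equation}
We write $T=T_+\cup T_-$.
\end{defn*}

A separating pair with $\#T\le2$ is small.  If one of $T_\pm$ is empty, then
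any single element of the other again gives a separating pair.

Given a separating pair, let $I\subseteq S\setminus T$ and
$A_\pm\subseteq T_\pm$.  The roots of $\n^{I\cup A_\pm}$ that are not in
$\n^I$ have support meeting $T_\pm$ but not $T_\mp$, and they include all
roots of $\n^{A_\pm}$.  Lemma~\ref{lemSigns} therefore gives
\begin{equation}\label{eqMonotone}
\pm\bigl(\delta(I\cup A_\pm)-\delta(I)\bigr)\ge\tfrac12r(A_\pm).
\end{equation}

\begin{lem}\label{lemTop}
If a separating pair has $T=\{\al\}$, then
$\delta(S)\ne\delta(S\setminus\{\al\})$.
\end{lem}

\begin{proof}
Let $Q=P_{S\setminus\{\al\}}$.  The numbers $(\nu,\g)$, for $\g$ in $\n_Q$,
are all $\ge0$ or all $\le0$, and not all vanish.  In particular
$(\nu,\rho_Q)\ne0$.  Suppose that $\delta(S)=\delta(S\setminus\{\al\})$.  By
Lemma~\ref{lemSigns}, $(\mu,\g)$ and $(\mu,\bar\g)$ then have opposite signs
for every $\g$ in $\n_Q$.  So $\n_Q$ has no real root, which is impossible
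under (BC).

If instead $E$ is conjugate self-contragredient, then $-\bar\mu=w\mu$ for
some $w$ in the Weyl group.  This $w$ is a product of reflections in the
walls that separate $\mu$ from $-\bar\mu$, and we have just seen that these
are all walls of $\levi_Q$.  Hence $2\nu=\mu-w\mu$ lies in the span of the
roots of $\levi_Q$.  This contradicts $(\nu,\rho_Q)\ne0$.
\end{proof}

\begin{prop}\label{propCriterion}
If there is a small separating pair, then $V\notin\mS(\IC p)$.
\end{prop}

\begin{proof}
We may assume that either both of $T_\pm$ are nonempty or $\#T=1$.  We prove
by descending induction on $I\subseteq S\setminus T$ that $C[I,B]$ is acyclic
whenever
\[
I\cup T_-\subseteq B\subseteq S\setminus T_+ .
\]
The case $I=\emptyset$ includes all types at $V$.

Apply \eqref{eqShort} with $\al\in B\setminus(I\cup T_-)$.  By the inductive
hypothesis, $H(C[I,B])$ is the same for all $B$ in this range.  Suppose it is
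nonzero in degree $j$.  Take $B=S\setminus T_+$ and use \eqref{eqMV}; then
take $B=I\cup T_-$ and use the filtration.  We obtain
$A_\pm\subseteq T_\pm$ with
\[
H^{j-\#A_+}(C[I\cup A_+,S])\ne0,\qquad H^j(C[I\cup A_-,I\cup A_-])\ne0 .
\]
If neither of $I\cup A_\pm$ is $S$, then \eqref{eqBounds} yields
$u(I\cup A_-)+\frac32\le j\le u(I\cup A_+)+\#A_+$.  This says that
\begin{equation}\label{eqGap}
\delta(I\cup A_+)-\delta(I\cup A_-)+\tfrac12(3-\#A_+-\#A_-)\le0 .
\end{equation}
But the left side is at least $\frac12$ by \eqref{eqMonotone} and
\eqref{eqSmall}.

If one of $I\cup A_\pm$ is $S$, then $\#T=1$, $I=S\setminus T$, and
$\#A_++\#A_-=1$.  Now \eqref{eqGap} holds with $1$ on the right.  Its left
side is $|\delta(S)-\delta(I)|+1$, which contradicts Lemma~\ref{lemTop}.
\end{proof}

\section{The Micro-support of the Intersection Cohomology $\L$-module}
\label{sectMicroSupport}

\begin{prop}\label{propPairs}
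Assume \textup{(R)}.  If $\nu\ne0$, there is a small separating pair.
\end{prop}

\begin{proof}
Choose an irreducible component of the $\QQ$-root system on which $\nu$ is
nonzero.  We choose $T$ within this component, so we may ignore the others.
The separating property can be checked on $\QQ$-roots.  The assertion is
unchanged if $\nu$ is replaced by $-\nu$.  The pair $(S_+,S_-)$ is always
separating, which settles type $G_2$.

\emph{Classical types.}  We use an extreme weight of the standard
representation, as suggested by Saper's use in \cite{S1} of a representation
with linearly ordered weights.  Write $\nu=\sum_{a=1}^l\nu_a\e_a$ in the
usual coordinates, with $\sum\nu_a=0$ in type $A_{l-1}$.  Let
$M=\max|\nu_a|$.  We may assume that some $\nu_a$ equals $M$.  Let $[i,j]$ be
a maximal interval of indices on which $\nu_a=M$.  In type $D_l$ with
$|\nu_l|=M$ we choose it more carefully.  Using $\nu\mapsto-\nu$ and the
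diagram symmetry $\e_l\mapsto-\e_l$, we arrange that $\nu_l=M$ and
$\nu_{l-1}\ne-M$, and we take $j=l$.

Put $x=\e_i+\dots+\e_j$, and let $T_\pm$ consist of the simple roots $\al$
with $\pm(x,\al)>0$.  Explicitly, $T_-=\{\e_{i-1}-\e_i\}$, or is empty if
$i=1$.  The set $T_+$ is
\begin{itemize}
\item $\{\e_{l-1}-\e_l,\ \e_{l-1}+\e_l\}$ in type $D_l$ when $j=l-1$;
\item $\{\e_j-\e_{j+1}\}$ in all other cases with $j<l$;
\item empty in type $A$ when $j=l$;
\item the single simple root $\e_l$, $2\e_l$, or $\e_{l-1}+\e_l$ in the other
types when $j=l$.
\end{itemize}
Our choices ensure that $T_\pm\subseteq S_\pm$ and $T\ne\emptyset$.  A root
$\beta$ with $(x,\beta)>0$ has the form $\e_a$, $2\e_a$, or $\e_a\pm\e_b$
with $a\in[i,j]$, and so $(\nu,\beta)\ge0$.  Hence the pair is separating.

We have $\#T\le2$ except in the first case of the list.  There it is enough
to show that $r(T_+)\ge1$.  At a real place of $k$, passing from $\levi_P$ to
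$\levi_{P_{T_+}}$ replaces a summand
$\mathfrak{gl}_q(\RR)\oplus\mathfrak{gl}_1(\RR)$, for some $q\ge1$, by
$\mathfrak{so}(q+1,q+1)$.  The rank of a maximal compact subalgebra rises
from $\lfloor q/2\rfloor$ to $2\lfloor(q+1)/2\rfloor$.  So $r(T_+)\ge1$.

\emph{Type $F_4$.}  Number the simple roots $\al_1,\dots,\al_4$ along the
diagram, with $\al_1$ and $\al_2$ long.  Let $\Delta^P$ be the set of simple
roots of $L_P$.  Suppose a positive long root $\beta$ is orthogonal to
$\Delta^P$.  Then its sum with a root of $L_P$ is never a root, so its root
space is a $k$-line stable under $L_P$.  At a real place this gives a real
line stable under $\h$, and hence a real root with the same support as
$\beta$.

If $\#S\le2$, then $(S_+,S_-)$ is small.  If $\Delta^P=\emptyset$, it is
small because $r(A)\ge\#(A\cap\{\al_1,\al_2\})$.  Now let $\#S=3$.  Then
$(S_+,S_-)$ is small unless $S_0=\emptyset$ and $r(S_+)=r(S_-)=0$, so assume
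these equalities.  Taking $\beta=\al_1$ excludes $\Delta^P=\{\al_3\}$ and
$\Delta^P=\{\al_4\}$.  Taking $\beta=\al_2+2\al_3$ excludes
$\Delta^P=\{\al_2\}$.  Thus $\Delta^P=\{\al_1\}$.  Put $n_a=(\nu,\al_a)$.
Taking $\beta=\al_1+2\al_2+2\al_3$ shows that $n_2$ and $n_3$ have opposite
signs, say $n_2>0>n_3$.

A positive root $\sum k_a\al_a$ of $F_4$ has the following properties.
\begin{itemize}
\item If $k_3=0$, then $k_2k_4=0$.
\item If $k_3>0=k_2$, it is $\al_3$ or $\al_3+\al_4$.
\item If $k_3>0=k_4$, then $k_2\le k_3$.
\item If $k_4>0$, then $k_3\le k_2+k_4$.
\end{itemize}
Consequently the following pair is separating:
\[
(T_+,T_-)=
\begin{cases}
(\{\al_2\},\{\al_3\})&\text{if }n_3+n_4\le0,\\
(\{\al_4\},\{\al_3\})&\text{if }n_3+n_4>0\text{ and }n_2+n_3\le0,\\
(\{\al_4\},\emptyset)&\text{if }n_3+n_4>0\text{ and }n_2+n_3>0.
\end{cases}
\]
It is small since $\#T\le2$.
\end{proof}

\begin{thm}\label{thmMicroSupport}
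Assume \textup{(R)} and let $p$ be a middle perversity.
\begin{enumerate}
\item If \textup{(BC)} holds, then $\mS(\IC p)\subseteq\{E\}$.
\item If $E$ is conjugate self-contragredient, then every $V\in\mS(\IC p)$
has $\nu_V=0$, and $E$ is the only essential element.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases Propositions~\ref{propCriterion} and \ref{propPairs} show that
$\nu_V=0$ for every $V$ in the micro-support.  Under (BC) this forces $P=G$.
In general, if $\nu_V=0$ and $P\ne G$, then $V$ is not essential because
$H(C[\emptyset,\emptyset])\to H(C[\emptyset,S])$ vanishes.
\end{proof}

When there is no component of type $D$ or $F$, this is due to Saper
\cite[\S17]{S1}.

\section{Weight Truncation}\label{sectTruncation}

We use the truncation by weight of \cite[\S6]{S1}, in two versions
$\tau=\tau^{>}$ and $\tau=\tau^{\ge}$.  Call an irreducible $L_Q$-module $U$
\emph{allowed} if all coordinates of $\nu_U$ in the basis $\Delta_Q$ are
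$>0$, respectively $\ge0$.

Let $\M$ be an $\L$-module and $Q\ne G$.  Let $F_Q$ be the sum of the
isotypical components of the complex $i_Q^*\M$ that are not allowed.  Let
$i_{Q*}F_Q$ be the $\L$-module whose only nonzero term is $F_Q$, placed at
$Q$.  Projection onto $F_Q$ defines a morphism $\M\to i_{Q*}F_Q$.  Its
mapping cone, shifted by $-1$, is an $\L$-module with a morphism to $\M$.
Perform this operation for every $Q\ne G$, treating larger $Q$ first.  The
result is a functor $\tau$ with a natural morphism $\tau\M\to\M$, which is
the identity on $E_G$.  The $\L$-modules $\tau^{>}i_{G*}E$ and
$\tau^{\ge}i_{G*}E$ have cohomology $W^{>}H(\Xhat;\EE)$ and
$W^{\ge}H(\Xhat;\EE)$ respectively \cite[\S6]{S1}.

The step at $R$ affects $i_Q^*$ only if $Q\le R$.  It then affects only the
components that are not allowed, because a constituent $U$ of $H(\n_Q^R;U')$
satisfies $\nu_U|_{\sa_R^G}=\nu_{U'}$.  Therefore $i_Q^*\tau\M\to i_Q^*\M$ is
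a quasi-isomorphism on allowed components, and the other components of
$i_Q^*\tau\M$ are acyclic.

Fix an irreducible $L_P$-module $V$ and write
$\nu=\sum_{\al\in S}c_\al\al$.  Let $Z$ be the set of $\al$ with $c_\al\le0$
(for $\tau^{>}$) or with $c_\al<0$ (for $\tau^{\ge}$).  By \eqref{eqStalks},
\begin{equation}\label{eqTruncated}
H(C_{\tau\M}[I,S])=
\begin{cases}
H(C_\M[I,S])&\text{if }Z\subseteq I,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{lemTruncatedType}
Let $S_-\subseteq B\subseteq S_-\cup S_0$.  If $Z$ meets $B$, then
$C_{\tau\M}[\emptyset,B]$ is acyclic.  Otherwise $c_\al=0$ for $\al\in Z$,
the set $Z$ lies in $S_0$ and is orthogonal to $S\setminus Z$, and
\[
H(C_{\tau\M}[\emptyset,B])\cong H(C_\M[Z,Z\cup B])[-\#Z].
\]
For $Z=\emptyset$ this isomorphism is induced by $\tau\M\to\M$.
\end{lem}

\begin{proof}
The statements on cohomology follow by inserting \eqref{eqTruncated} in the
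resolution \eqref{eqMV}.  The rest is the usual argument for Langlands's
geometric lemmas.  Suppose $Z\cap B=\emptyset$, so that $(\nu,\al)\ge0$ for
$\al\in Z$.  Put $\nu'=\sum_{\al\in Z}c_\al\al$.  Then $(\nu,\nu')\le0$.
Also $(\nu-\nu',\nu')\ge0$, because distinct elements of $S$ have nonpositive
inner product.  Hence $\nu'=0$.  For $\tau^{\ge}$ this means $Z=\emptyset$.
For $\tau^{>}$ and $\al\in Z$ we get
$0\le(\nu,\al)=\sum_{\beta\notin Z}c_\beta(\beta,\al)$ with all $c_\beta>0$.
So every term of this sum vanishes.
\end{proof}

\begin{prop}\label{propTruncation}
For every $\L$-module $\M$ we have $\mS(\tau\M)\subseteq\mS(\M)$.  Every
$V\in\mS(\tau i_{G*}E)$ occurs in $H(\n_P;E)$ and has $\nu_V=0$.
\end{prop}

\begin{proof}
Suppose all types of $\M$ at $V$ vanish.  By \eqref{eqShort} and induction on
$\#A$, the complex $C_\M[A,B]$ is acyclic whenever $A\subseteq S_0$ and
$A\cup S_-\subseteq B\subseteq S_-\cup S_0$.  By
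Lemma~\ref{lemTruncatedType}, all types of $\tau\M$ at $V$ vanish as well.

For $\M=i_{G*}E$, the complex $C_\M[Z,Z\cup B]$ is zero unless $V$ occurs in
$H(\n_P;E)$ and $Z\cup B=S$.  By the lemma, a nonzero type of $\tau\M$
therefore forces $c_\al\ge0$ and $(\nu,\al)\le0$ for all $\al\in S$.  Then
$(\nu,\nu)\le0$.
\end{proof}

\section{Proof of Theorems \ref{thmMain} and \ref{thmWeighted}}
\label{sectProof}

An $\L$-module with $E_G=E$ has a canonical morphism to $i_{G*}E$.  We thus
have morphisms
\begin{equation}\label{eqZigzag}
\IC p\xleftarrow{\ \phi_1\ }\tau\IC p\xrightarrow{\ \phi_2\ }\tau i_{G*}E
\xleftarrow{\ \phi_3\ }\tau\Ltwo\xrightarrow{\ \phi_4\ }\Ltwo .
\end{equation}
Each is the identity on $E_G$, so no $G$-module lies in the micro-support of
its mapping cone.

\subsection{Proof of Theorem \ref{thmMain}}
Take $\tau=\tau^{>}$.  By Theorem~\ref{thmLtwo},
Proposition~\ref{propTruncation}, and the remark after Lemma~\ref{lemSigns},
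the last three terms of \eqref{eqZigzag} have micro-support in $\{E\}$.  So
the cones of $\phi_3$ and $\phi_4$ have empty micro-support.  By
Theorem~\ref{thmVanishing} these two maps induce isomorphisms on cohomology.
(This recovers Nair's isomorphism.)

In part (i), Lemma~\ref{lemBC}, Theorem~\ref{thmMicroSupport}, and
Proposition~\ref{propTruncation} show that the first two terms of
\eqref{eqZigzag} also have micro-support in $\{E\}$.  Hence $\phi_1$ and
$\phi_2$ induce isomorphisms too, which proves (i).

For part (ii), let $V\in\mS(\IC p)$ with $P\ne G$.  Then $(S_+,S_-)$ is a
separating pair.  By Proposition~\ref{propCriterion}, $S_+$ and $S_-$ are
both nonempty and $\#S\ge3$.  Suppose a type $H(C[\emptyset,B])$ is nonzero
in degree $j$.  By Lemma~\ref{lemSigns}, $\delta\le0$ on subsets of $B$ and
$\delta\ge0$ on subsets of $S\setminus B$.  The filtration, \eqref{eqMV}, and
\eqref{eqBounds} then give
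\[
1-\#B\le2j-\codim X_P\le\#(S\setminus B)-1 .
\]
Every $i\in[j,j+\dim D_P]$ therefore satisfies
\begin{equation}\label{eqBand}
|2i-\dim X|\le\dim D_P+\#S-2 .
\end{equation}

Next we claim that if $Z\cap B=\emptyset$, then $Z=\emptyset$.  Indeed $Z$ is
orthogonal to $S\setminus Z$, while the fundamental weights of an irreducible
root system have positive inner products.  So $Z$ is the part of $S$ lying in
a union of components.  As $Z\subseteq S_0$, the form $\nu$ is orthogonal to
all roots in $\n_Q$, where $Q=P_{S\setminus Z}$.  Lemmas~\ref{lemBC} and
\ref{lemSigns} force $Q=G$, which proves the claim.

By Lemma~\ref{lemTruncatedType}, each type of $\tau\IC p$ at $V$ is thus zero
or maps isomorphically to the corresponding type of $\IC p$.  It follows that
the nonzero types in the micro-support of the cone of $\phi_1$ are types of
$\IC p$ at such $V$.  Those of the cone of $\phi_2$ are such types shifted by
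$[1]$.  By \eqref{eqBand} and Theorem~\ref{thmVanishing}, both cones have no
cohomology in degrees $i-1$ and $i$ when $i$ is as in (ii).  \qed

\subsection{Proof of Theorem \ref{thmWeighted}}
Take $\tau=\tau^{>}$ if $p=m$ and $\tau=\tau^{\ge}$ if $p=n$.  We show that
the cones of $\phi_1$ and $\phi_2$ have empty micro-support.  By
Theorem~\ref{thmMicroSupport} and Proposition~\ref{propTruncation}, we need
only consider conjugate self-contragredient constituents $V$ of $H(\n_P;E)$
with $\nu=0$.  For these $\delta$ vanishes identically.

If $p=m$, then \eqref{eqU} and Lemma~\ref{lemLink}(i) show inductively that
$C[I,S]$ is acyclic for $\IC m$ whenever $I\ne S$.  The same is true for the
two truncated $\L$-modules, since $Z=S$.  If $p=n$, then
Lemma~\ref{lemLink}(ii) shows that $C[I,I]$ is acyclic for $\IC n$ whenever
$I\ne S$.  So $\IC n\to i_{G*}E$ is a quasi-isomorphism on every $C[I,S]$,
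and here $Z=\emptyset$.  In both cases $\phi_1$ and $\phi_2$ are
quasi-isomorphisms on every $C[I,S]$, and hence on all types by \eqref{eqMV}.
Theorem~\ref{thmVanishing} completes the proof.  \qed

\section{A Counterexample in Type $E_8$}\label{sectCounterexample}

The conjecture of \cite{S1} predicts in particular that, for any $G$ and any
conjugate self-contragredient $E$, the only essential element of $\mS(\IC p)$
is $E$.

\begin{thm}\label{thmCounterexample}
Let $k$ be a totally imaginary quartic field, let $H$ be the split group of
type $E_8$, and let $G=\Res_{k/\QQ}H$.  There is an irreducible conjugate
self-contragredient $G$-module $E$ for which $\mS(\IC n)$ contains an
essential $L_P$-module with $P\ne G$.
\end{thm}

Let $\Phi$ be the root system of $H$ and $W$ its Weyl group.  We use
Bourbaki's numbering: $\al_1,\al_3,\al_4,\dots,\al_8$ form a chain and
$\al_2$ is joined to $\al_4$.  Roots have square length $2$, and the
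fundamental weights are $\varpi_a$.  Let $P$ be the standard parabolic whose
Levi quotient has simple roots $\al_5$ and $\al_7$.  We write
$S=\{1,2,3,4,6,8\}$.  For $I\subseteq S$ let $\Phi^I$ be the set of positive
roots of $\Phi$ whose support in $S$ is nonempty and contained in $I$.

\begin{lem}\label{lemWeights}
There are regular integral weights $x_v$, $y_v$ \textup($v=1,2$\textup),
positive on $\al_5$ and $\al_7$, with the following properties.
\begin{enumerate}
\item $y_v\in Wx_v$, and $x_1-y_1=x_2-y_2$ is a positive multiple of
\[
\varpi_1+2\varpi_2+\varpi_3-3\varpi_4+\varpi_6+\varpi_8 .
\]
\item The function
$d(I)=\frac12\sum_v\sum_{\g\in\Phi^I}\bigl(\sgn(x_v,\g)-\sgn(y_v,\g)\bigr)$
is nonnegative.  It satisfies $d(S)=d(S\setminus\{4\})=0$, and
$d(S\setminus\{a\})\ge1$ for $a\in S\setminus\{4\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the following six roots, written in both bases:
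\begin{align*}
b_1&=\phantom{-}(1,2,2,3,3,3,2,1)=\varpi_2-\varpi_4+\varpi_6,\\
b_2&=-(1,2,2,4,3,2,1,0)=\varpi_3-\varpi_4+\varpi_8,\\
b_3&=-(1,2,3,5,4,3,2,1)=\varpi_1+\varpi_2-\varpi_4,\\
g_1&=\phantom{-}(0,1,0,1,1,1,1,1)=\varpi_2-\varpi_3+\varpi_8,\\
g_2&=\phantom{-}(1,0,1,1,1,1,1,1)=\varpi_1-\varpi_2+\varpi_8,\\
g_3&=\phantom{-}(1,1,1,1,0,0,0,0)=\varpi_1+\varpi_2-\varpi_5 .
\end{align*}
One reads off that $(b_a,g_a)=(b_2,b_3)=1$ and that all other pairs are
orthogonal.  These roots therefore generate a subsystem $\Psi$ of type
$A_2\times A_4$, with standard coordinates $\eta_0,\eta_1,\eta_2$ and
$\e_0,\dots,\e_4$ in which
\begin{gather*}
b_1=\eta_0-\eta_1,\qquad g_1=\eta_2-\eta_1,\\
b_2=\e_0-\e_1,\qquad b_3=\e_0-\e_2,\qquad
g_2=\e_3-\e_1,\qquad g_3=\e_4-\e_2 .
\end{gather*}
The lattice $\ZZ\Psi$ has squarefree determinant $15$, so it is primitive in
the $E_8$ lattice.  Hence the only roots in the span of $\Psi$ are those of
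$\Psi$.

Define vectors in this span by the following coordinates, taken modulo
constants in each factor:
\begin{align*}
x_1'&=(2,0,1;\ 4,0,2,1,3),&y_1'&=(0,2,1;\ 0,2,4,1,3),\\
x_2'&=(2,0,3;\ 4,0,2,1,3),&y_2'&=(0,2,3;\ 0,2,4,1,3).
\end{align*}
Then $x_v'$ and $y_v'$ are conjugate under the Weyl group of $\Psi$, and
$x_v'-y_v'=2(b_1+b_2+b_3)$.  Add to all four a rational vector that is
orthogonal to $\Psi$ but to no other root.  Take it so large that it
determines their signs on $\Phi\setminus\Psi$.  After clearing denominators
we have regular integral weights $x_v$, $y_v$ that satisfy (i).

The roots $\g$ with $(x_v,\g)>0>(y_v,\g)$ all lie in $\Psi$.  For $v=2$ they
are
\[
b_1,\quad b_2,\quad b_3,\quad g_2,\quad g_3,\quad b_2-g_2,\quad b_3-g_3 .
\]
For $v=1$ they are these together with $g_1$ and $b_1-g_1$.  Each such root
with support in $I$ contributes $+1$ to $d(I)$ if it is positive and $-1$ if
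it is negative.  Summing over $v$ gives the table
\[
\begin{array}{l|l|r}
\text{roots}&\text{support in }S&\text{total}\\ \hline
g_1&\{2,4,6,8\}&1\\
g_2&\{1,3,4,6,8\}&2\\
g_3&\{1,2,3,4\}&2\\
b_1-g_1,\ b_2&S\setminus\{8\}&1-2=-1\\
b_1,\ b_3,\ b_2-g_2,\ b_3-g_3&S&2-6=-4
\end{array}
\]
from which (ii) follows.

Finally, $x_v-y_v$ is orthogonal to $\al_5$ and $\al_7$.  So one element of
the group generated by the reflections in these two roots makes both $x_v$
and $y_v$ positive on them.  It fixes $x_v-y_v$ and permutes each $\Phi^I$,
so (i) and (ii) persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCounterexample}]
We have $G(\RR)=H(\CC)\times H(\CC)$, with factors indexed by $v=1,2$.  Let
$\rho$ be half the sum of the positive roots of $\Phi$, and let $w$ be the
product of the reflections in $\al_5$ and $\al_7$.  Let $F_v$ be the
irreducible $H$-module with infinitesimal character $x_v$, and put
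$E=\bigotimes_v(F_v\otimes\overline{F_v})$.  Since $-1\in W$, this is
conjugate self-contragredient.

Let $V$ be the irreducible $L_P$-module whose holomorphic and antiholomorphic
highest weights at $v$ are $x_v-\rho$ and $-wy_v-\rho$.  It occurs in
$H(\n_P;E)$ by Kostant's theorem.  The corresponding highest weights of
$\overline V{}^*$ are $y_v+w\rho$ and $-wx_v+w\rho$.  All four differences
equal the single character $\chi=x_v-y_v-\rho-w\rho$.  Thus
$V\cong\overline V{}^*\otimes N_{k/\QQ}\chi$.  The $\QQ$-character
$N_{k/\QQ}\chi$ is positive on $L_P(\RR)$, hence trivial on ${}^0L_P(\RR)$.
So $V$ is conjugate self-contragredient.

The form $\nu_V$ is a positive multiple of $x_v-y_v$.  Therefore $S_-=\{4\}$
and $S_0=\emptyset$, and it remains to show that
$H(C[\emptyset,\{4\}])\ne0$.  Since $w$ permutes each $\Phi^I$, we have
$\delta=d$.  For $p=n$ and $q=\#(S\setminus I)$, equation \eqref{eqU} becomes
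\[
u(I)-\ell(S)=\tfrac12(q-1)-d(I).
\]

If $4\in I\ne S$, this is less than $q-1$ by Lemma~\ref{lemWeights}(ii).
Descending induction with Lemma~\ref{lemLink}(i) shows that $C[I,S]$ is
acyclic for all such $I$, and that $H(C[\{4\},\{4\}])$ is $\CC$ in degree
$\ell(S)+5$.

Next, $C[I,I]$ is acyclic whenever $4\notin I$.  For $I=S\setminus\{4\}$ this
is Lemma~\ref{lemLink}(ii).  For smaller $I$, the terms of $K_I$ indexed by
sets not containing $4$ form a subcomplex, which is acyclic by descending
induction.  The quotient is $C[I\cup\{4\},S]$, which we have shown to be
acyclic.  So $K_I$ is acyclic, and hence so is $C[I,I]$.

In particular $C[\emptyset,\emptyset]$ is acyclic.  By \eqref{eqShort},
$H(C[\emptyset,\{4\}])\cong H(C[\{4\},\{4\}])\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A.~Borel and W.~Casselman, \emph{$L^2$-cohomology of locally
symmetric manifolds of finite volume}, Duke Math. J. \textbf{50} (1983),
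625--647.

\bibitem{GHM} M.~Goresky, G.~Harder, and R.~MacPherson, \emph{Weighted
cohomology}, Invent. Math. \textbf{116} (1994), 139--213.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Intersection homology II},
Invent. Math. \textbf{72} (1983), 77--129.

\bibitem{Kn} A.~W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed.,
Birkh\"auser, 2002.

\bibitem{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized
Borel-Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{Lo} E.~Looijenga, \emph{$L^2$-cohomology of locally symmetric
varieties}, Compositio Math. \textbf{67} (1988), 3--20.

\bibitem{N} A.~Nair, \emph{Weighted cohomology of arithmetic groups}, Ann. of
Math. \textbf{150} (1999), 1--31.

\bibitem{S1} L.~Saper, \emph{$\L$-modules and micro-support},
arXiv:math/0112251.

\bibitem{S2} L.~Saper, \emph{$L^2$-cohomology of locally symmetric spaces,
I}, arXiv:math/0412353.

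\bibitem{S3} L.~Saper, \emph{$\L$-modules are mixed}, arXiv:2604.07719.

\bibitem{SS} L.~Saper and M.~Stern, \emph{$L_2$-cohomology of arithmetic
varieties}, Ann. of Math. \textbf{132} (1990), 1--69.

\bibitem{T} J.~Tits, \emph{Classification of algebraic semisimple groups},
Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966, 33--62.

\bibitem{Z} S.~Zucker, \emph{$L_2$ cohomology of warped products and
arithmetic groups}, Invent. Math. \textbf{70} (1982), 169--218.

\end{thebibliography}
\end{document}
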